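\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pd}{pd}
\newcommand{\stExt}{\underline{\Ext}}
\newcommand{\RHom}{\mathbf{R}\!\Hom}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Ten}{\mathrm{T}}
\newcommand{\Dsg}{\mathrm{D}_{\mathrm{sg}}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\iso}{\cong}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Higher preprojective algebras and complete resolutions]
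{Higher preprojective algebras and self-dual complete resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Amiot and Oppermann which recognizes
finite dimensional higher preprojective algebras by Gorenstein and stably
Calabi-Yau conditions. A self-dual acyclic complex of bimodules yields one
formula comparing $\Tor$ over the algebra with $\Ext$ over its degree zero
part, and every conclusion of the theorem is read off from this formula. The
argument also shows that the Calabi-Yau condition need only be imposed on the
stable category, rather than on bimodules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The preprojective algebra of an acyclic quiver, introduced by Gelfand and
Ponomarev, is a tensor algebra over the path algebra. Higher Auslander-Reiten
theory takes this description as a definition: to an algebra $\Lambda$ of
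global dimension at most $d-1$ it attaches the graded algebra
$\Pi_d(\Lambda)=\Ten_\Lambda\Ext^{d-1}_\Lambda(D\Lambda,\Lambda)$, see
\cite{IO13}. One would like to recognize these algebras without knowing
$\Lambda$ in advance. For graded bimodule Calabi-Yau algebras of Gorenstein
parameter $1$ this was achieved in \cite{AIR15,MM11}.

In the finite dimensional case the model is the preprojective algebra of a
Dynkin quiver, which is selfinjective and has a $2$-Calabi-Yau stable category.
Amiot and Oppermann found the following criterion \cite[Theorem~3.1]{AO14}. The
purpose of this paper is to give a simpler proof of it.

\begin{theorem}[Theorem~\ref{thm.main}]\label{thm.intro}
Let $d\geq 2$, and let $\Pi=\bigoplus_{n\geq 0}\Pi_n$ be a finite dimensional
graded algebra over a field. Assume that
\begin{itemize}
\item[$(a)$] $\Pi$ is Gorenstein of dimension at most $d-2$;
\item[$(b)$] $\RHom_{\Pi^\e}(\Pi,\Pi^\e)[d+1]\iso\Pi(1)$ in the graded
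singularity category of $\Pi^\e$;
\item[$(c)$] $\Ext^j_{\gr\Pi^\e}(\Pi,\Pi^\e(i))=0$ whenever $i<0<j$.
\end{itemize}
Then $\Lambda=\Pi_0$ has global dimension at most $d-1$ and is
$\tau_{d-1}$-finite, and $\Pi\iso\Pi_d(\Lambda)$ as graded algebras.
\end{theorem}

We deduce everything from the formula
\begin{equation}\label{eq.intro}
\Tor_i^\Pi(DY,X)_1\iso\Ext^{d-i}_\Lambda(Y,X_0)\qquad(i=0,1),
\end{equation}
where $Y$ is a $\Lambda$-module and $X$ is a graded $\Pi$-module concentrated
in degrees $\leq 0$. Its proof is a chain of three isomorphisms, coming from
$(c)$, $(b)$ and $(a)$ in this order. The case $i=0$ is the bound on the global
dimension. The case $i=1$ identifies $\Pi_1$, and the fact that the right hand
side only depends on $X_0$ forces $\Pi$ to be a tensor algebra.

The only earlier proof known to us is the one in \cite{AO14}. It cuts the
bimodule resolution of $\Pi$ in two by Orlov's semiorthogonal decomposition,
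and computes both pieces using a Cohen-Macaulay replacement of $\Pi$ whose
kernel and projective summands are generated in controlled degrees. The global
dimension has to be bounded beforehand by a separate syzygy computation, and an
algebra isomorphism is built afterwards from a module isomorphism. Here neither
that decomposition nor Cohen-Macaulay replacements are needed, and there are no
projective summands to keep track of. The isomorphism we obtain is the
canonical algebra map $\Ten_\Lambda\Pi_1\to\Pi$. Only textbook homological
algebra is used without proof.

Several of the ideas come from earlier work. Playing the positivity of the
grading against bimodule duality is the principle behind both \cite{AO14} and
\cite[Section~3]{AIR15}, and our self-dual complex takes the place of the
finite self-dual resolution used in \cite{AIR15}. It is a complete resolution,
whose construction as a cone and whose uniqueness go back to Buchweitz
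\cite{Buc}. Formula \eqref{eq.intro} is a graded piece of a stable form of Van
den Bergh's duality \cite{VdB98}; for Frobenius algebras such a stable duality
is due to Eu and Schedler \cite{ES09}.

\medskip

Since $(b)$ enters at a single point, the same proof gives a little more.

\begin{theorem}[Theorem~\ref{thm.weak}]\label{thm.intro2}
In Theorem~\ref{thm.intro} one may replace $(b)$ by the assumption that the
graded singularity category of $\Pi$ is $(1)$-twisted $d$-Calabi-Yau.
\end{theorem}

\subsection*{Plan of the paper}
Section~\ref{sec.prelim} collects definitions and standard facts.
Theorem~\ref{thm.intro} is proved in Section~\ref{sec.main}.
Section~\ref{sec.weak}, on which that proof does not depend, establishes
Theorem~\ref{thm.intro2}.

\subsection*{Notation}
We work over an arbitrary field $k$, and write $D=\Hom_k(-,k)$ and
$A^\e=A\otimes_kA^\op$. Algebras and modules are finite dimensional. Modules
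are left modules unless we say otherwise; the hypotheses of
Theorem~\ref{thm.intro} are left-right symmetric. Upper indices denote
positions in a complex, and lower indices denote degrees in a graded space.

\section{Preliminaries}\label{sec.prelim}

\subsection{Graded modules and bimodules}

Let $A=\bigoplus_{n\geq0}A_n$ be a graded algebra, and $\gr A$ the category of
graded modules with maps of degree $0$. Our conventions are $X(p)_n=X_{n+p}$,
$(DX)_n=D(X_{-n})$ and $\Hom_A(N,X)_n=\Hom_{\gr A}(N,X(n))$. If $N$ is
concentrated in degrees $\geq0$ and $X$ in degrees $\leq0$, then $N_0$ is a
quotient of $N$ and $X_0$ is a submodule of $X$, and we have
\begin{equation}\label{eq.degrees}
\Hom_A(N,X)_1=0,\qquad \Hom_A(N,X)_0=\Hom_{A_0}(N_0,X_0).
\end{equation}

Identifying $(A^\e)^\op$ with $A^\e$, we regard
$(-)^\vee=\Hom_{A^\e}(-,A^\e)$ as a duality on graded projective bimodules. For
such a bimodule $U$ and for $X,Y\in\gr A$ there are functorial isomorphisms of
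graded spaces
\begin{equation}\label{eq.adj}
DY\otimes_AU^\vee\otimes_AX\iso\Hom_{A^\e}(U,\Hom_k(Y,X))
\iso\Hom_A(U\otimes_AY,X).
\end{equation}
The first is the isomorphism $U^\vee\otimes_{A^\e}M\iso\Hom_{A^\e}(U,M)$ for
$M=X\otimes_kDY=\Hom_k(Y,X)$, and the second is adjunction.

A projective bimodule resolution $P\to A$ is a homotopy equivalence of
complexes of right modules. So $P\otimes_AY$ is a projective resolution of $Y$,
functorial in $Y$. With $X=A$ and $Y=DA$, \eqref{eq.adj} therefore gives the
usual bimodule isomorphisms
\begin{equation}\label{eq.ext}
\Ext^j_{A^\e}(A,A^\e)\iso\Ext^j_A(DA,A).
\end{equation}

\subsection{Acyclic complexes over Gorenstein algebras}

The algebra $A$ is \emph{Gorenstein of dimension $g$} if
$\id A=\pd DA=g<\infty$. Then $A^\e$ is Gorenstein too: the tensor product over
$k$ of finite injective resolutions of $A$ and $A^\op$ is a finite injective
resolution of $A^\e\iso(A^\e)^\op$.

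Let $\K(A)$ be the homotopy category of all complexes of graded projective
$A$-modules. Let $\K^+(A)$, $\K^{\rm b}(A)$ and $\K^{-,\rm b}(A)$ be the
subcategories given by the complexes which are, respectively, left bounded,
bounded, and right bounded with bounded cohomology. The \emph{graded
singularity category} is the quotient of ${\rm D^b}(\gr A)$ by the perfect
complexes, that is,
\[\Dsg(\gr A)=\K^{-,\rm b}(A)/\K^{\rm b}(A).\]
As $\K^{\rm b}(A)\subseteq\K^+(A)$, complexes which are isomorphic in
$\Dsg(\gr A)$ are also isomorphic in $\K(A)/\K^+(A)$.

The following lemma expresses the well-known uniqueness of complete resolutions
(see \cite{Buc,IKM11}). We include its proof.

\begin{lemma}\label{lem.acyclic}
Let $A$ be a graded Gorenstein algebra, and let $U,V\in\K(A)$ be acyclic. Then
$\Hom_A(U,A)$ is acyclic. If $U\iso V$ in $\K(A)/\K^+(A)$, then $U$ and $V$ are
homotopy equivalent.
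\end{lemma}

\begin{proof}
Fix $m>\id A$. The terms of $U$ in positions $\leq j+m$ form a projective
resolution of some module $C$. So the cohomology of $\Hom_A(U,A)$ at
$\Hom_A(U^j,A)$ is $\Ext^m_A(C,A)=0$.

It follows that every chain map $f\colon U\to B$ to a left bounded complex of
graded projectives is null-homotopic. Indeed, put $h^j=0$ for $j\ll0$. If
$f^{j-1}=\partial h^{j-1}+h^j\partial$, then $(f^j-\partial h^j)\partial=0$.
Since $\Hom_{\gr A}(U,B^j)$ is acyclic, there is $h^{j+1}$ with
$f^j-\partial h^j=h^{j+1}\partial$, and the induction continues.

Thus acyclic complexes are left orthogonal to $\K^+(A)$. A Verdier quotient
functor is fully faithful on the left orthogonal of the subcategory it kills,
and the last claim follows.
\end{proof}

\begin{definition}[\cite{AO14}]
The graded algebra $A$ is \emph{bimodule stably $(1)$-twisted $d$-Calabi-Yau}
if $\RHom_{A^\e}(A,A^\e)[d+1]\iso A(1)$ in $\Dsg(\gr A^\e)$.
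\end{definition}

\subsection{Higher preprojective algebras}

Let $\Lambda$ have global dimension at most $d-1$. Its higher Auslander-Reiten
translation is the endofunctor
\[\tau_{d-1}=\Ho^0(D\Lambda[1-d]\otimes^{\mathbf L}_\Lambda-)
\iso D\Ext^{d-1}_\Lambda(-,\Lambda)\]
of $\modu\Lambda$. If some power of it vanishes, $\Lambda$ is
\emph{$\tau_{d-1}$-finite}.

\begin{definition}[\cite{IO13}]
The tensor algebra
$\Pi_d(\Lambda)=\Ten_\Lambda\Ext^{d-1}_\Lambda(D\Lambda,\Lambda)$, graded by
tensor length, is the \emph{$d$-preprojective algebra} of $\Lambda$.
\end{definition}

By \eqref{eq.ext} one may equally well use the bimodule
$\Ext^{d-1}_{\Lambda^\e}(\Lambda,\Lambda^\e)$.

\section{Recognition of finite dimensional preprojective algebras}
\label{sec.main}

\subsection{Statement and strategy of the proof}

\begin{theorem}[Amiot-Oppermann]\label{thm.main}
Let $d\geq2$, and let $\Pi=\bigoplus_{n\geq0}\Pi_n$ be a finite dimensional
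graded algebra such that
\begin{enumerate}
\item $\Pi$ is Gorenstein of dimension at most $d-2$;
\item $\Pi$ is bimodule stably $(1)$-twisted $d$-Calabi-Yau;
\item $\Ext^j_{\gr\Pi^\e}(\Pi,\Pi^\e(i))=0$ whenever $i<0<j$.
\end{enumerate}
Then $\Lambda=\Pi_0$ has global dimension at most $d-1$ and is
$\tau_{d-1}$-finite, and $\Pi\iso\Pi_d(\Lambda)$ as graded algebras.
\end{theorem}

We first turn Condition~(2) into a homotopy equivalence, to which any additive
functor can be applied. Applying a tensor product gives
formula~\eqref{eq.intro}, and the theorem follows by choosing $X$ and $Y$.

Throughout, $\Pi_{>n}$ is the ideal $\bigoplus_{m>n}\Pi_m$. We view
$\Lambda$-modules as graded $\Pi$-modules concentrated in degree $0$.

\subsection{A self-dual complex}

Let $P$ be a graded projective bimodule resolution of $\Pi$ whose terms are
concentrated in degrees $\geq0$. The bimodule
$\Ho^j(P^\vee)=\Ext^j_{\Pi^\e}(\Pi,\Pi^\e)$ vanishes for $j>d-2$, by
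\eqref{eq.ext} and Condition~(1). It is concentrated in degrees $\geq0$: for
$j>0$ this is Condition~(3), and for $j=0$ evaluation at $1$ embeds it into
$\Pi^\e$ as a graded space.

Truncate $P^\vee$ at the cocycles in position $d-2$, and keep only the part of
degree $\geq0$. This gives a bounded subcomplex whose inclusion into $P^\vee$
is a quasi-isomorphism. Resolving it, we obtain a quasi-isomorphism
$Q\to P^\vee$ with $Q\in\K^{-,\rm b}(\Pi^\e)$ and
\begin{equation}\label{eq.Q}
Q^j=0\ \text{ for } j>d-2,\qquad Q_n=0\ \text{ for } n<0.
\end{equation}
Its cone $W$ is acyclic, and so is $W^\vee$ by Lemma~\ref{lem.acyclic}. In
$\K(\Pi^\e)$ we have the mutually dual triangles
\begin{equation}\label{eq.triangles}
Q\to P^\vee\to W\to Q[1],\qquad W^\vee\to P\to Q^\vee\to W^\vee[1].
\end{equation}

\begin{lemma}\label{lem.selfdual}
In the setup of Theorem~\ref{thm.main}, the complexes $W^\vee(1)$ and $W[d]$
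are homotopy equivalent.
\end{lemma}

\begin{proof}
Condition~(2) says that $P(1)\iso Q[d+1]$ in $\Dsg(\gr\Pi^\e)$. Since $P^\vee$
and $Q^\vee$ are left bounded, \eqref{eq.triangles} gives
\[W^\vee(1)\iso P(1)\iso Q[d+1]\iso W[d]
\qquad\text{in }\K(\Pi^\e)/\K^+(\Pi^\e).\]
Now apply Lemma~\ref{lem.acyclic}.
\end{proof}

\subsection{The duality formula}

\begin{proposition}\label{prop.duality}
In the setup of Theorem~\ref{thm.main}, let $Y\in\modu\Lambda$, and let
$X\in\gr\Pi$ be concentrated in degrees $\leq0$. For $i=0,1$ there is an
isomorphism
\[\Tor_i^\Pi(DY,X)_1\iso\Ext^{d-i}_\Lambda(Y,X_0),\]
functorial in $X$ and $Y$.
\end{proposition}

\begin{proof}
Apply the functor $F=DY\otimes_\Pi-\otimes_\Pi X$ to the triangles
\eqref{eq.triangles}. By \eqref{eq.Q}, the complex $FQ$ vanishes in positions
$\geq d-1$. By \eqref{eq.adj}, \eqref{eq.Q} and \eqref{eq.degrees}, we have
$(FQ^\vee)_1\iso\Hom_\Pi(Q\otimes_\Pi Y,X)_1=0$. Hence
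\begin{equation}\label{eq.chain}
\begin{aligned}
\Ho^{-i}(FP)_1&\iso\Ho^{-i}(FW^\vee)_1&&\text{since }(FQ^\vee)_1=0\\
&\iso\Ho^{d-i}(FW)_0&&\text{by Lemma~\ref{lem.selfdual}}\\
&\iso\Ho^{d-i}(FP^\vee)_0&&\text{since }d-i\geq d-1.
\end{aligned}
\end{equation}
These isomorphisms are induced by fixed maps of complexes of bimodules, so they
are functorial in $X$ and $Y$. The first term is $\Tor^\Pi_i(DY,X)_1$. For the
last term, \eqref{eq.adj} and \eqref{eq.degrees} give
\[(FP^\vee)_0\iso\Hom_\Lambda((P\otimes_\Pi Y)_0,X_0).\]
The terms of $P\otimes_\Pi Y$ are summands of sums of modules $\Pi(-m)$ with
$m\geq0$. So $(P\otimes_\Pi Y)_0$ is a projective resolution of $Y$ over
$\Lambda$, and the last term is $\Ext^{d-i}_\Lambda(Y,X_0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}

\subsubsection*{The global dimension}
For $X,Y\in\modu\Lambda$ the space $DY\otimes_\Pi X$ is concentrated in degree
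$0$. Proposition~\ref{prop.duality} with $i=0$ gives
$\Ext^d_\Lambda(Y,X)=0$. Thus $\Lambda$ has global dimension at most $d-1$.

\subsubsection*{The bimodule $\Pi_1$}
Let $X\in\gr\Pi$ be concentrated in degrees $\leq0$. We have an exact sequence
of graded $\Lambda$-modules
\[0\to\Tor_1^\Pi(\Lambda,X)\to\Pi_{>0}\otimes_\Pi X\to X,\]
and $X_1=0$. So Proposition~\ref{prop.duality} with $i=1$ and $Y=D\Lambda$
reads
\begin{equation}\label{eq.key}
(\Pi_{>0}\otimes_\Pi X)_1\iso\Ext^{d-1}_\Lambda(D\Lambda,X_0).
\end{equation}
This is functorial in $X$, and it is left $\Lambda$-linear by functoriality in
$Y$. If $X$ is concentrated in degree $0$, the left hand side is
$\Pi_1\otimes_\Lambda X$. In particular $X=\Lambda$ gives an isomorphism of
$\Lambda$-bimodules
\[\Pi_1\iso\Ext^{d-1}_\Lambda(D\Lambda,\Lambda).\]

\subsubsection*{The multiplication}
For $n\geq0$ take $X=(\Pi/\Pi_{>n})(n)$, so that $X_0=\Pi_n$. Since
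$\Pi_{>0}\Pi_{>n}$ is concentrated in degrees $\geq n+2$, multiplication
identifies
\[(\Pi_{>0}\otimes_\Pi X)_1=(\Pi_{>0}/\Pi_{>0}\Pi_{>n})_{n+1}=\Pi_{n+1}.\]
Thus on the left hand side of \eqref{eq.key} the inclusion $X_0\to X$ induces
the multiplication map
\[\Pi_1\otimes_\Lambda\Pi_n\to\Pi_{n+1}.\]
On the right hand side it induces the identity, so this multiplication map is
bijective. By induction on the degree, the canonical homomorphism of graded
algebras $\Ten_\Lambda\Pi_1\to\Pi$ is bijective. Hence
$\Pi\iso\Pi_d(\Lambda)$.

\subsubsection*{The $\tau_{d-1}$-finiteness}
Take $i=1$ and $X=\Lambda$ in Proposition~\ref{prop.duality}. Computing
$\Tor_1$ as above, with the sides exchanged, we get isomorphisms of right
$\Lambda$-modules
\[D\tau_{d-1}Y\iso\Ext^{d-1}_\Lambda(Y,\Lambda)\iso\Tor_1^\Pi(DY,\Lambda)_1
\iso DY\otimes_\Lambda\Pi_1\]
for all $Y\in\modu\Lambda$. Iterating gives
$D\tau_{d-1}^nY\iso DY\otimes_\Lambda\Pi_n$. Since $\Pi_n=0$ for large $n$, the
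algebra $\Lambda$ is $\tau_{d-1}$-finite. \qed

\section{Calabi-Yau stable categories}\label{sec.weak}

Let $\Pi$ be a graded Gorenstein algebra. For $X,Y\in\gr\Pi$ put
$\stExt^j(X,Y)=\Hom_{\Dsg(\gr\Pi)}(X,Y[j])$. Following \cite{AO14}, we call
$\Pi$ \emph{stably $(1)$-twisted $d$-Calabi-Yau} if for all $j\in\mathbb Z$
there are functorial isomorphisms
\begin{equation}\label{eq.CY}
D\stExt^j(X,Y)\iso\stExt^{d-j}(Y(1),X).
\end{equation}
This property is implied by its bimodule version \cite[Section~2.3]{AO14}.

\begin{theorem}\label{thm.weak}
Theorem~\ref{thm.main} remains true if Condition~(2) is replaced by the
condition that $\Pi$ is stably $(1)$-twisted $d$-Calabi-Yau.
\end{theorem}

We use the graded form of Buchweitz's description of Tate cohomology
\cite[Section~6.1]{Buc}. A \emph{complete resolution} of $X$ is an acyclic
complex $T\in\K(\Pi)$, together with a chain map to a projective resolution of
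$X$ which is bijective in all sufficiently negative positions. Such a
resolution gives natural isomorphisms
$\stExt^j(X,Y)\iso\Ho^j\Hom_{\gr\Pi}(T,Y)$.

\begin{proof}[Proof of Theorem~\ref{thm.weak}]
The construction of $W$ uses only Conditions~(1) and~(3). Condition~(2) served
only to provide the middle isomorphism of \eqref{eq.chain}, so it suffices to
recover this isomorphism, functorially in $X$ and $Y$.

As a complex of right $\Pi$-modules, $P$ is homotopy equivalent to $\Pi$. By
\eqref{eq.triangles} the acyclic complex $W^\vee$ is therefore zero in
$\K(\Pi^\op)/\K^+(\Pi^\op)$, and by Lemma~\ref{lem.acyclic} it is contractible
as a complex of right modules. Hence $W^\vee\otimes_\Pi N\to P\otimes_\Pi N$ is
a complete resolution of $N$, functorial in $N\in\gr\Pi$. Adjunction and
\eqref{eq.adj} now give, respectively,
\begin{align*}
D\bigl(\Ho^{-i}(FW^\vee)_1\bigr)
&\iso\Ho^i\Hom_{\gr\Pi}(W^\vee\otimes_\Pi X,Y(-1))\iso\stExt^i(X,Y(-1)),\\
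\Ho^{d-i}(FW)_0
&\iso\Ho^{d-i}\Hom_{\gr\Pi}(W^\vee\otimes_\Pi Y,X)\iso\stExt^{d-i}(Y,X).
\end{align*}
So the required isomorphism is \eqref{eq.CY} for the pair $(X,Y(-1))$.
\end{proof}

\end{document}
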